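\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\bf Baryon Current Past a Domain Wall\\ at Any Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bronzan related the baryon current through a thin domain wall in a
self-interacting plasma to a temperature Green's function, to first order in
the wall speed $v$. We remove the restriction on $v$. We show that the
statistical operator of the flowing plasma at any real time is an ordered
exponential around one imaginary time circle. This gives the current to all
orders in $v$ and in the coupling, without analytic continuation. At first
order it corrects the earlier prescription, whose Green's function is just $v$
times the equilibrium baryon density. We then solve for the late time current
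in kinetic theory with a general collision operator, for slow walls of any
opacity and for weakly reflecting walls of any speed. The current is independent
of the scale of the lifetimes in the unbroken phase, but does not approach the
free current when collisions become rare. It has no power series in $v$.
\end{abstract}

\section{Introduction}

When the bubble wall of a first order electroweak transition is thinner than a
mean free path, the flow of baryon number into the bubble is usually computed
from quantum mechanical transmission coefficients. Farrar and
Shaposhnikov~\cite{FS} obtained a large asymmetry in this way. Gavela
{\it et al.}~\cite{Ga} and Huet and Sather~\cite{HS} found that quasiparticle
damping destroys it. The dispute showed the need for a definition of the
current that includes the interactions of the plasma from the start.

Bronzan~\cite{Br} supplied one. The plasma is prepared in a boosted thermal
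state and then evolves with the Hamiltonian of the wall frame. For a free
plasma he recovered the transmission formula at every speed $v$. For a
self-interacting plasma he worked to first order in $v$, and identified the
late time current with the position independent part of a zero frequency
temperature Green's function. He expected the next correction to be $O(v^3)$.
Higher orders, and the actual effect of lifetimes, were left open.

Later work on baryogenesis has mostly used real time methods: diffusion of an
injected flux~\cite{JPT}, moments of the Boltzmann equation at arbitrary
speed~\cite{CK}, and gradient expansions on the closed time
path~\cite{PVW,Ni}. For thin walls, Ai, Laurent and van de Vis~\cite{ALV}
join ballistic transmission to hydrodynamics by taking the incident particles
to be in local equilibrium. Imaginary time methods have advanced elsewhere.
Cuniberti, De Micheli and Viano~\cite{CDV} reconstruct linear response from
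Matsubara coefficients. Sinha and Bradlyn~\cite{SB}, following
Evans~\cite{Ev} and others, prove that the causal response of each order is the
analytic continuation of a Matsubara function. Han and Heary~\cite{HH} treat
nonlinear steady states of quantum dots, at the price of a continuation in the
bias.

In this paper we give an imaginary time formula for the current that needs
neither an expansion in $v$ nor a continuation. We also calculate the late
time current when the plasma is weakly coupled. The calculation shows why the
expansion in $v$ has to be avoided: the current is not analytic at $v=0$.

We keep the model of Ref.~\cite{Br}. A complex scalar field carries baryon
number. Its mass $m(z)\ge m$ equals $M$ in a slab of broken phase, $0<z<L$,
and $m$ outside. The chemical potential obeys $|\mu|<m$. In the wall frame the
energy, momentum and baryon number are
\begin{align}
H&=\int d^3x\,\mathcal H=\int d^3x\,[\pi\pi^\dagger+\nabla\phi^\dagger\cdot\nabla\phi
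+m^2(z)\phi^\dagger\phi+\mathcal V(\phi^\dagger\phi)],\nonumber\\
P&=\int d^3x\,T^{03}=-\int d^3x\,[\pi\,\partial_z\phi+\partial_z\phi^\dagger\,\pi^\dagger],\\
N&=\int d^3x\,\hat J_0=i\int d^3x\,[\phi^\dagger\pi^\dagger-\pi\phi],\nonumber
\end{align}
and $\hat J_3=-i(\phi^\dagger\partial_z\phi-\partial_z\phi^\dagger\,\phi)$. Put
\begin{equation}
K[u]=H-uP-\bar\mu N,\qquad \bar\mu=\mu/\gamma,\qquad \bar\beta=\beta\gamma,
\end{equation}
with $\gamma=(1-v^2)^{-1/2}$ held fixed when $u$ varies. Bronzan's statistical
operator and current are
\begin{equation}\label{def}
\rho=e^{-\bar\beta K[v]},\qquad
J(z,t)=\frac{\Tr[\rho\,e^{iHt}\hat J_3(\mathbf x)e^{-iHt}]}{\Tr\rho}.
\end{equation}

In Section 2 we derive the imaginary time formula for $J(z,t)$,
Eq.~\eqref{main}. In Section 3 we expand it to first order and compare with
Ref.~\cite{Br}. These two sections make no approximation in the coupling.
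The remaining sections take the Boltzmann equation as their starting point and
solve it without truncation to moments. Section 4 treats slow walls of any
opacity, with the result Eq.~\eqref{slow}. Section 5 treats weakly reflecting
walls of any speed, with the result Eq.~\eqref{fast}. We do not prove that the
late time limit exists in the full field theory, and we do not estimate the
asymmetry in a realistic model.

\section{Statistical Operator in Imaginary Time}

The trace in Eq.~\eqref{def} needs a regulator. We use a periodic box, finitely
many modes, and a cap on occupation numbers. Then $H$, $P$, $N$ and $\hat J_3$
are Hermitian matrices, and $N$ commutes with $H$ and $P$. As usual, the
regulator is to be removed at fixed $t$, and $t\to\infty$ taken last. The
identities below hold for every value of the regulator.

The difficulty in Eq.~\eqref{def} is that $K[v]$ prepares the state while
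$K[0]$ evolves it. We join the two by a drift velocity depending on a complex
time $\zeta$:
\begin{equation}\label{drift}
u(\zeta)=v\exp(-e^{\omega_p\zeta}),\qquad \omega_p=2\pi p/\bar\beta,\qquad p=1,2,\dots
\end{equation}
Along the real axis $u$ falls from $v$ to zero in a time of order
$1/\omega_p$. After a translation by $\int u\,dt$, the operator $K[u(t)]$
describes a wall moving at speed $u(t)$. Thus the wall first rides with the
plasma and is then brought to rest. The function \eqref{drift} is chosen because
it is entire and
\begin{equation}\label{per}
u(\zeta-i\bar\beta)=u(\zeta).
\end{equation}

Let $U(\zeta,\zeta')$ solve $i\partial_\zeta U=K[u(\zeta)]U$ with
$U(\zeta',\zeta')=1$. This is a linear equation with entire coefficients, so $U$
is entire in both arguments, and $i\partial_{\zeta'}U=-UK[u(\zeta')]$. For real
$t$ define
\begin{equation}\label{rhop}
\rho_p(t)=U(t-i\bar\beta,t)
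=T_\tau\exp\Big\{-\int_0^{\bar\beta}d\tau\,K[u(t-i\tau)]\Big\}.
\end{equation}
Only imaginary time evolution occurs here; $t$ is a parameter in the coupling
$u$. Differentiate with respect to it and use Eq.~\eqref{per}:
\begin{equation}\label{vN}
i\frac{d\rho_p}{dt}=K[u(t-i\bar\beta)]\,\rho_p-\rho_p\,K[u(t)]
=\big[K[u(t)],\rho_p\big].
\end{equation}
This is the real time equation of motion of a statistical operator. As
$t\to-\infty$, $u(t-i\tau)\to v$ uniformly in $\tau$, so $\rho_p\to\rho$.
Therefore
\begin{equation}\label{evolved}
\rho_p(t)=\lim_{t_0\to-\infty}U(t,t_0)\,\rho\,U(t,t_0)^\dagger .
\end{equation}
Although the exponent in Eq.~\eqref{rhop} is not Hermitian, $\rho_p(t)$ is a
positive operator with the same eigenvalues as $\rho$. It is the exact state of
the plasma at time $t$.

Equation \eqref{def} corresponds to stopping the wall suddenly. Its state
$\rho_\infty(t)$ equals $\rho$ for $t\le0$ and $e^{-iHt}\rho e^{iHt}$ for $t\ge0$,
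and obeys Eq.~\eqref{vN} with $u_\infty(t)=v\theta(-t)$ in place of $u$.
Differentiating $U(t,t')\rho_\infty(t')U(t',t)$ with respect to $t'$ and
integrating, we find
\begin{equation}
\rho_\infty(t)-\rho_p(t)=-i\int_{-\infty}^t dt'\,[u(t')-u_\infty(t')]\,
U(t,t')\,[P,\rho_\infty(t')]\,U(t',t).
\end{equation}
The inequalities $1-e^{-x}\le x$ and $e^{-x}\le1/x$ give
$|u(t')-u_\infty(t')|\le ve^{-\omega_p|t'|}$. Since $U$ is unitary for real times, the
trace norm of the difference is at most $4v\|P\|\,\Tr\rho/\omega_p$, uniformly
in $t$. Taking $p\to\infty$ before the regulator is removed, we obtain
\begin{equation}\label{main}
J(z,t)=\lim_{p\to\infty}\frac{1}{\Tr\rho}\,
\Tr\Big[T_\tau\exp\Big\{-\int_0^{\bar\beta}d\tau\,K[u(t-i\tau)]\Big\}\hat J_3(\mathbf x)\Big].
\end{equation}
This is our main result. It holds for all $t>0$, all $0<v<1$ and any
self-interaction. Without the limit, it is the exact current for a wall stopped
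smoothly. The derivation used nothing about the matter content, so it applies
equally to fermions and to CP violating walls.

The weight in Eq.~\eqref{main} belongs to the Euclidean Lagrangian
\begin{equation}
\mathcal L=(D_\tau+\bar\mu)\phi^*\,(D_\tau-\bar\mu)\phi+|\nabla\phi|^2+m^2(z)|\phi|^2+\mathcal V,
\qquad D_\tau=\partial_\tau+iu(t-i\tau)\,\partial_z ,
\end{equation}
with periodic fields. Only the quadratic part differs from equilibrium. We now
construct its propagator, for which the cap on occupation numbers is not
needed.

Collect the mode coordinates and momenta in a column $\Phi$. For
$\mathcal V=0$ the Heisenberg equations have the form
$i\partial_\zeta\Phi=[\Omega+(v-u)\Omega']\Phi$, with constant matrices $\Omega$
and $\Omega'$. The free part $K_0[v]$ of $K[v]$ is a positive quadratic form, because
$\sqrt{k_3^2+m^2}-vk_3\ge m/\gamma>|\bar\mu|$. Hence $\Omega$ has real eigenvalues.
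Look for a solution
\begin{equation}
\Phi(\zeta)=Q(x)\,e^{-i\Omega\zeta}\,\Phi_{\rm in},\qquad
Q(x)=1+\sum_{l\ge1}Q_lx^l,\qquad x=e^{\omega_p\zeta}.
\end{equation}
Equating powers of $x$,
\begin{equation}\label{rec}
il\omega_pQ_l-[\Omega,Q_l]=-v\sum_{r=1}^l\frac{(-1)^r}{r!}\,\Omega'Q_{l-r}.
\end{equation}
The map $Q\mapsto[\Omega,Q]$ has real eigenvalues, so Eq.~\eqref{rec} determines
each $Q_l$. A formal power series solution of a linear system whose
coefficients have at most a simple pole at $x=0$, and no other finite
singularity, converges for all $x$~\cite{CL}. So $Q$ is entire.

Let $K_{\rm in}$ be $K_0[v]$ written in terms of $\Phi_{\rm in}$, and let $V(\zeta)$ be
the interaction written in terms of $\Phi(\zeta)$. Since $x$ is periodic,
$V(\zeta-i\bar\beta)=e^{\bar\beta K_{\rm in}}V(\zeta)e^{-\bar\beta K_{\rm in}}$. It follows,
as in Eq.~\eqref{vN}, that
\begin{equation}
\rho_I(t)=e^{-\bar\beta K_{\rm in}}\,T_\tau\exp\Big\{-\int_0^{\bar\beta}d\tau\,V(t-i\tau)\Big\}
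\end{equation}
obeys the interaction picture equation $i\,d\rho_I/dt=[V(t),\rho_I]$ in each order
of $V$. It goes over to the equilibrium series as $t\to-\infty$. By Wick's
theorem the current is then the sum of the ordinary Matsubara diagrams, with
the propagator
\begin{equation}
Q\big(e^{\omega_p(t-i\tau)}\big)\,\mathcal G_0(\tau-\tau')\,Q\big(e^{\omega_p(t-i\tau')}\big)^{\!T}.
\end{equation}
Here $\mathcal G_0$ is the equilibrium propagator of $\Phi$ for $K_0[v]$, an operator
that is diagonalized in Ref.~\cite{Br}. The fields are not doubled.

Expanded in powers of the drive, Eq.~\eqref{evolved} reproduces the relation of
Refs.~\cite{Ev,SB} at positive Matsubara frequencies. What we add is the
unexpanded operator identity, and a drift for which those frequencies suffice.

The formula is not a recipe for Monte Carlo sampling. At late times $u$ is
large on the circle, and there are severe cancellations. Some growth cannot be
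avoided. Suppose a drift is an entire function of $e^{\omega_1\zeta}$, starts at
$v$, and obeys $|u|\le u_{\max}$ on the circle at time $t$. Schwarz's lemma gives
$|u(t')-v|\le(u_{\max}+v)e^{-\omega_1(t-t')}$ for $t'<t$. The wall can be at rest
at $t'$ only if $u_{\max}\ge v(e^{\omega_1(t-t')}-1)$.

\section{Current to First Order in the Speed}

To first order in $v$ we may set $\gamma=1$. Brackets will denote averages in the
equilibrium ensemble of $K[0]$, in which $\langle\hat J_3\rangle=0$ by time
reversal. The two-point functions we need are
\begin{equation}
G_l(z)=\int_0^\beta d\tau\,e^{-i\omega_l\tau}\langle P(\tau)\hat J_3(\mathbf x)\rangle
=\sum_{ab}\frac{\rho_b-\rho_a}{E_a-E_b-i\omega_l}\,P_{ab}(\hat J_3)_{ba},
\end{equation}
where $P(\tau)=e^{\tau K[0]}Pe^{-\tau K[0]}$ and $\rho_a$ are the normalized Gibbs
weights. The Green's function of Ref.~\cite{Br} is $-vG_0$. The first order
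term of Eq.~\eqref{def} is
\begin{equation}\label{leh}
J^{(1)}(z,t)=v\sum_{ab}\frac{\rho_b-\rho_a}{E_a-E_b}\,P_{ab}(\hat J_3)_{ba}\,e^{-i(E_a-E_b)t}.
\end{equation}
Comparing these sums, $J^{(1)}(z,0)=vG_0$ and
\begin{equation}\label{lap}
\omega_l\int_0^\infty dt\,e^{-\omega_lt}J^{(1)}(z,t)=v\,(G_0-G_l),\qquad l\ge1 .
\end{equation}

Now expand the trace in Eq.~\eqref{main} to first order, with $p=1$ and
$y=e^{\omega_1t}$. The result is $v\sum_l(-y)^lG_l/l!$. By Eq.~\eqref{lap},
\begin{equation}
v\sum_{l=0}^\infty\frac{(-y)^l}{l!}G_l
=e^{-y}J^{(1)}(z,0)+\int_0^\infty dt'\,\omega_1ye^{-\omega_1t'}\exp(-ye^{-\omega_1t'})\,J^{(1)}(z,t').
\end{equation}
This relation survives removal of the regulator if $J^{(1)}$ stays bounded. The
right side is an average of $J^{(1)}$ with a positive weight of total mass one,
concentrated near $t'=\omega_1^{-1}\ln y$. Whenever the late time current exists,
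it is therefore
\begin{equation}\label{first}
J^{(1)}(\infty)=v\lim_{y\to\infty}\sum_{l=0}^\infty\frac{(-y)^l}{l!}\,G_l(z).
\end{equation}
Sums of this alternating type also underlie the linear reconstruction of
Ref.~\cite{CDV}. For a free plasma, Eq.~\eqref{first} must give the first order
term of Bronzan's transmission formula, since that is the limit of
Eq.~\eqref{leh}.

The prescription of Ref.~\cite{Br} uses $G_0$ alone. This function can be
evaluated exactly. For a function $\vartheta(z)$ of compact support, let
$\Lambda=\int d^3x\,\vartheta\,\mathcal H$. Energy is locally conserved in the wall
frame and its flux is $T^{03}$, so
$i[K[0],\Lambda]=\int d^3x\,\vartheta'\,T^{03}$. In imaginary time the left side is
$i\,\partial_\tau\Lambda(\tau)$. Cyclicity of the trace gives
\begin{equation}
\int_0^\beta d\tau\int d^3x'\,\vartheta'(z')\,\langle T^{03}(\mathbf x',\tau)\hat J_3(\mathbf x)\rangle
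=i\langle[\hat J_3(\mathbf x),\Lambda]\rangle .
\end{equation}
From $[\phi,\Lambda]=i\vartheta\pi^\dagger$ we find
$i[\hat J_3,\Lambda]=\vartheta'\hat J_0-\vartheta\,\partial_t\hat J_3$. The last term has zero
average. The right side is thus $\vartheta'(z)n(z)$, where
$n(z)=\langle\hat J_0\rangle$ is the equilibrium density. As $\vartheta$ is arbitrary,
the correlation function integrated over $\tau$ and $\mathbf x'_\perp$ equals
$n(z)\delta(z'-z)$ plus a term independent of $z'$. In the absence of a condensate
static correlations decay with distance, and that term vanishes. Hence
\begin{equation}\label{ward}
G_0(z)=n(z)
\end{equation}
to all orders in the self-interaction.

Far from the slab $n(z)$ tends to the bulk density $n$. The constant that can be
read from the Green's function is therefore the unobstructed current $nv$, even
when the wall is impenetrable. Bronzan correctly identified the late time
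current with the terms of Eq.~\eqref{leh} that have $E_a=E_b$. But the other
terms also sum to a constant at large $|z|$, so the dependence on $z$ does not
separate the two sets. This is an instance of the known distinction between
isothermal and isolated response~\cite{KS}. For a free plasma the separation
can be made by hand, because the spectrum is known. In general it is made by
Eq.~\eqref{first}.

\section{Plasmas with Collisions}

We turn to the value of the late time current. At weak coupling, transport is
governed by a Boltzmann equation for quasiparticles~\cite{JY}. We adopt that
description here and in Section 5, with thermal shifts included in the masses.
In this section we work to first order in $v$.

Let $q=\pm1$ be the baryon number of a quasiparticle and $c=k_3/E$ its velocity.
Write the distribution as $f+W\psi$, where $f$ is the Bose function and
$W=\beta f(1+f)$. Then
\begin{equation}\label{boltz}
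\partial_t\psi+c\,\partial_z\psi=-C\psi,\qquad \psi|_{t=0}=vk_3 .
\end{equation}
The collision operator $C$ is symmetric and nonnegative in the inner product
\begin{equation}
(\psi_1,\psi_2)=\sum_q\int\frac{d^3k}{(2\pi)^3}\,W\psi_1\psi_2 ,
\end{equation}
formed with the local mass. It commutes with rotations and reflections. Among
axially symmetric functions its null space is spanned by $k_3$ and the even
invariants $\varphi_1=q$, $\varphi_2=E$. We assume that
$0<\Gamma_1\le C\le\Gamma_2$ on the orthogonal complement. For a contact
interaction, whose rate falls with energy, the lower bound is an idealization
affecting exponentially rare quanta. The two constants will not appear in the
results, and $C$ is otherwise arbitrary.

Let $\Pi$ project on the even invariants. Integration by parts gives, in the
unbroken phase,
\begin{equation}\label{thermo}
(k_3,k_3)=w,\qquad (q,ck_3)=n,\qquad h\equiv\Pi ck_3=\alpha E+\alpha'q,\qquad (h,h)=wc_s^2 .
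\end{equation}
Here $w$ is the enthalpy density and $c_s$ the speed of sound. The coefficients
$\alpha$ and $\alpha'$ are the derivatives of the pressure with respect to the
energy and baryon densities.

A quasiparticle keeps $q$, $\mathbf k_\perp$ and $E$ when it meets a face of the slab.
These label a channel, and $\T$ is the transmission probability in that channel.
If $L$ is many thermal wavelengths, we treat the two faces as incoherent mirror
images. If $L$ is much less than a mean free path, we may instead treat the whole
barrier as a single face with its full quantum mechanical $\T$, and set $L=0$
below. Split $\psi=\chi+\xi$ into parts even and odd in $k_3$. Each outgoing value of
$\psi$ is $\T$ times the transmitted value plus $1-\T$ times the reflected one.
This says that $\xi$ is continuous in each channel and
\begin{equation}\label{jump}
\chi(z^-)-\chi(z^+)=2\,\sgn(k_3)\,\frac{1-\T}{\T}\,\xi .
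\end{equation}
In a channel with $\T=0$, $\xi$ vanishes at the face. Because
$|c|\,d^3k=d^2k_\perp dE$ on both sides, the fluxes $(\varphi_a,c\xi)$ are continuous.

We define the late time limit as the limit $s\to0$ of the average
$\bar\psi=s\int_0^\infty dt\,e^{-st}\psi$. It agrees with $t\to\infty$ whenever the latter
limit exists. With a prime for $\partial_z$, Eq.~\eqref{boltz} becomes
\begin{equation}
(s+C)\bar\chi+c\bar\xi'=0,\qquad (s+C)(\bar\xi-vk_3)+c\bar\chi'=0 .
\end{equation}
Eliminate $\bar\chi$. The remaining equation and Eq.~\eqref{jump} are the conditions
for $\bar\xi$ to minimize the strictly convex functional
\begin{align}
\mathcal E_s[\xi]&=\int dz\,\big[(\xi-vk_3,(s+C)(\xi-vk_3))+(c\xi',(s+C)^{-1}c\xi')\big]+B[\xi],\\
B[\xi]&=2\sum_{\rm faces}\Big(\xi,|c|\frac{1-\T}{\T}\,\xi\Big).\nonumber
\end{align}

Call $\xi(z)$ a steady flow of speed $u$ if at every $z$ its baryon and energy
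fluxes are $nu$ and $wu$. Define the resistance of the wall by
\begin{equation}\label{R}
R=\inf D[\xi],\qquad D[\xi]=\int dz\,\big[(\xi,C\xi)+(c\xi',C^{-1}c\xi')\big]+B[\xi],
\end{equation}
where the infimum is over steady flows of unit speed and $C^{-1}$ is taken to be zero
on the null space. $R$ is finite if an open set of channels of both charges transmits:
one can carry the two fluxes across the slab in those channels, and interpolate linearly to
$k_3$ outside. Equation \eqref{R} is a principle of minimum entropy production, like
the one Lucas and Hartnoll~\cite{LH} found for steady currents in smooth
potentials. Our task is to connect it to the initial value problem. We do so by
bounding the minimum of $\mathcal E_s$ from both sides.

For the upper bound, take a steady flow $\xi_*$ of unit speed with finite $D$.
Outside the slab $\xi_*-k_3$ is orthogonal to $k_3$, since $(k_3,\xi_*)=(E,c\xi_*)=w$,
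and so it is square integrable in $z$. Let $d$ be the distance from the slab, zero
inside it, and try
\begin{equation}
\xi=u\xi_*+(v-u)(1-e^{-sd/c_s})\,k_3 .
\end{equation}
On each side, the null space parts of the two terms in the integrand of $\mathcal E_s$
each contribute $\frac12wc_s(v-u)^2$. The rest tends to $u^2D[\xi_*]$. Thus
\begin{equation}\label{upper}
\limsup_{s\to0}\mathcal E_s[\bar\xi]\le\min_u\,[Ru^2+2wc_s(v-u)^2].
\end{equation}

For the lower bound, write $\bar\xi=u(z)k_3+\eta$ outside the slab, with
$(k_3,\eta)=0$. The fluxes are contained in $j=\Pi c\bar\xi=uh+\Pi c\eta$. Since
$|c|\le1$, we have $\|j-vh\|\le c_s\sqrt w\,|u-v|+\|\eta\|$. With
$\epsilon=c_s^{-1}\sqrt{s/\Gamma_1}<1$ this implies
\begin{equation}
(1-\epsilon)\frac{s}{c_s^2}\|j-vh\|^2\le sw(u-v)^2+\epsilon\,(\eta,C\eta).
\end{equation}
Off the null space $(s+C)^{-1}\ge(1-\epsilon)C^{-1}$. On it, the derivative term of
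$\mathcal E_s$ is $\|j'\|^2/s$. Finally,
\begin{equation}
\int_L^\infty dz\,\Big[\frac{s}{c_s^2}\|j-vh\|^2+\frac1s\|j'\|^2\Big]
\ge\frac2{c_s}\int_L^\infty dz\,\|j-vh\|\,\|j'\|\ge\frac1{c_s}\|j(L)-vh\|^2,
\end{equation}
and likewise for $z<0$. Together these give
\begin{equation}\label{lower}
\mathcal E_s[\bar\xi]\ge(1-\epsilon)\Big\{D[\bar\xi]+\frac1{c_s}\|j(0)-vh\|^2+\frac1{c_s}\|j(L)-vh\|^2\Big\}.
\end{equation}

By Eq.~\eqref{upper}, $\mathcal E_s[\bar\xi]$ is bounded. Therefore $j(0)$ is bounded and
$\int dz\,\|j'\|^2=O(s)$. From any sequence $s\to0$ we can select a subsequence on
which the fluxes tend to constants, uniformly on finite intervals. In particular
$u(z)$, which is the energy flux divided by $w$, tends to a constant $u_0$. The
difference $j-uh=\Pi c\eta$ has a bounded square integral over each half line, so
its constant limit is zero. The functions $\eta$ and $c\bar\xi'$, and $\bar\xi$ within
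the slab, are also bounded in the mean square. On a further subsequence they
converge weakly, and the limit is a steady flow of speed $u_0$. The nonnegative
quadratic form $D$ is lower semicontinuous under this convergence. So
Eq.~\eqref{lower} gives
\begin{equation}
\liminf\mathcal E_s[\bar\xi]\ge Ru_0^2+2wc_s(v-u_0)^2 .
\end{equation}
Comparison with Eq.~\eqref{upper} forces $u_0$ to be the unique minimizer there,
whatever the subsequence. The late time baryon current is $nu_0$:
\begin{equation}\label{slow}
J=\frac{nv}{1+R/(2wc_s)} .
\end{equation}
The physical content is that the drag $Ru_0$ is carried away by two sound waves,
each with a pressure step $wc_s(v-u_0)$.

The dependence on lifetimes can now be read from Eq.~\eqref{R}. Multiplying $C$ by
a constant $\lambda$ in any region is undone by rescaling $z$ there. Outside the slab
this changes nothing. The current is therefore {\it independent of the overall
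damping rate in the unbroken phase}.

Inside the slab the same rescaling replaces $L$ by $\lambda L$. Now $R$ is a
nondecreasing function of $L$. To see this, average a flow with its image under
$z\to L-z$, which by convexity does not raise $D$. Then cut out a central segment
and rejoin the ends, which gives a flow for a thinner slab. So {\it faster damping in
the broken phase can only reduce the current}.

To estimate the reduction, label broken phase quantities by $b$ and put
$g=qc-(n_b/w_b)k_3$. This function is orthogonal to $k_3$, and the flux conditions
require $(g,\xi)_b=n-n_bw/w_b$. The Schwarz inequality gives
\begin{equation}
R\ge\frac{L}{\sigma_b}\Big(n-\frac{n_bw}{w_b}\Big)^2,\qquad \sigma_b=(g,C^{-1}g)_b ,
\end{equation}
where $\sigma_b$ is the baryon conductivity. A mismatch of this kind is a known source
of resistance in electron fluids~\cite{AKS,LH}. Unless $n/w$ is the same in both phases,
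the first order current through a thick slab falls at least as fast as the mean
free path divided by $L$. The width of the slab, which is immaterial for a free
plasma, matters once there are collisions.

One case can be evaluated without any knowledge of $C$. Take a narrow, high
barrier, $m^2(z)=m^2+2\kappa\delta(z)$, for which $(1-\T)/\T=\kappa^2/k_3^2$.
At fixed fluxes, $B$ is minimized by a function $\xi_0$ equal to
$\sgn(k_3)k_3^2$ times an even invariant. Dropping the integral in Eq.~\eqref{R}
gives a lower bound on $R$. The flow $k_3+(\xi_0-k_3)e^{-\Gamma_1|z|}$ gives an upper
bound that exceeds it by an amount independent of $\kappa$. Hence
\begin{equation}
R=2\kappa^2\sum_{ab}b_a(\mathcal M^{-1})_{ab}b_b+O(\kappa^0),\qquad
b=(n,w),\qquad \mathcal M_{ab}=(\varphi_a,|c|k_3^2\varphi_b).
\end{equation}
For large $\kappa$ and to first order in $\mu$, Eq.~\eqref{slow} and the free
result $J_{\rm free}=v(q,ck_3\T)$ of Ref.~\cite{Br} become
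\begin{equation}
J=\frac{nvc_s}{\kappa^2}\,\frac{(E,|c|k_3^2E)}{w},\qquad
J_{\rm free}=\frac{v}{\kappa^2}\,(q,ck_3^3).
\end{equation}
Now let $\beta m\to0$, so that $c_s=1/\sqrt3$. The integrals
$I_l=\beta^l\int_0^\infty dE\,E^lW$ are $I_2=\pi^2/3$, $I_4=4\pi^4/15$ and
$I_6=16\pi^6/21$. In units of $nv/(\beta\kappa)^2$ the two currents are
$3c_sI_6/4I_4$ and $I_4/I_2$. Their ratio is
\begin{equation}\label{ratio}
\frac{J}{J_{\rm free}}=\frac{25\sqrt3}{28}\approx1.55 .
\end{equation}
Collisions, however rare, increase the current through this barrier by more than
half. The limits of late time and zero coupling do not commute, so the late time
current cannot be found by adding small corrections to the free one.

\section{Weakly Reflecting Walls}

We now allow any speed $0<v<1$ other than $c_s$. The barrier is a single face at
$z=0$, and we work to first order in its reflection probability $1-\T$. The
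unperturbed distribution is
\begin{equation}
f_v(k_3)=\frac1{\exp\beta(\gamma E-\gamma vk_3-q\mu)-1},
\end{equation}
and it carries the current $\gamma nv$. Write the perturbation as $W_v\psi$, with
$W_v=\beta f_v(1+f_v)$, and let $(\ ,\ )_v$ be the inner product with this weight. The
collision operator linearized about $f_v$ is symmetric in it and has the same null
space as before. We again assume the bounds $\Gamma_1,\Gamma_2$. Reflection
acts as a source:
\begin{equation}\label{src}
(s+C)\bar\psi+c\bar\psi'=S\,\delta(z),\qquad W_vS=|c|(1-\T)[f_v(-k_3)-f_v(k_3)].
\end{equation}
We suppose that $1-\T$ falls fast enough for $(S,S/|c|)_v$ to be finite. The source
conserves baryon number and energy, while $(k_3,S)_v=-F$, where
\begin{equation}
F=2\sum_q\int\frac{d^3k}{(2\pi)^3}\,k_3|c|(1-\T)f_v
\end{equation}
is the drag per unit area.

Let $\Pi_v$ project on the whole null space, and put $A=\Pi_vc\,\Pi_v$. To diagonalize
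$A$, pass to the plasma frame, whose variables we mark with a tilde. Invariance of
$d^3k/E$ gives
\begin{equation}\label{boost}
(\psi_1,\psi_2)_v=\gamma(\psi_1,(1+v\tilde c)\psi_2),\qquad
(\psi_1,c\psi_2)_v=\gamma(\psi_1,(v+\tilde c)\psi_2).
\end{equation}
By Eq.~\eqref{thermo}, the projection of $\tilde c$ on the null space has
eigenvectors $h_\pm=\alpha\tilde E+\alpha'q\pm c_s\tilde k_3$ with eigenvalues $\pm c_s$,
and its remaining eigenvalue is zero. By Eq.~\eqref{boost}, $A$ has the same
eigenvectors, with eigenvalues
\begin{equation}
c_i=\frac{v\pm c_s}{1\pm vc_s},\quad v .
\end{equation}
None of these vanishes. Only that of $h_-$ can be negative, and it is so when $v<c_s$.

Write $\psi_\perp=(1-\Pi_v)\bar\psi$ and $j=\Pi_vc\bar\psi$. Projecting Eq.~\eqref{src},
\begin{equation}
j'+sA^{-1}j=\Pi_vS\,\delta(z)+sA^{-1}\Pi_vc\,\psi_\perp .
\end{equation}
For eigenvalue $c_i$ the decaying Green's function of the left side is
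$\sgn(c_i)\theta(z/c_i)e^{-sz/c_i}$. By the Schwarz inequality, the last term
changes $j(z)$ by at most a constant times $(s\int dz\,\|\psi_\perp\|^2)^{1/2}$.

To show that this vanishes, take the inner product of Eq.~\eqref{src} with
$\bar\psi$ and integrate over $z\neq0$:
\begin{equation}
X\equiv\int dz\,(\bar\psi,(s+C)\bar\psi)_v=\tfrac12\big(S,\bar\psi(0^+)+\bar\psi(0^-)\big)_v .
\end{equation}
On either half line $\int dz\,\|\bar\psi\|^2\le X/s$ and
$\int dz\,\|c\bar\psi'\|^2\le(s+\Gamma_2)X$. The boundary values therefore obey
$(\bar\psi,|c|\bar\psi)_v\le2X\sqrt{1+\Gamma_2/s}$. It follows that
\begin{equation}
X\le2\,(S,S/|c|)_v\sqrt{1+\Gamma_2/s}.
\end{equation}
Since $\int dz\,\|\psi_\perp\|^2\le X/\Gamma_1$, the change in $j$ is $O(s^{1/4})$.

As $s\to0$, then, $j$ at $z<0$ tends to minus the component of $S$ along the
eigenvectors of $A$ with negative eigenvalue. The correction $(q,j)_v$ to the baryon
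current is the same on both sides, because $(q,S)_v=0$. It is zero for $v>c_s$. For
$v<c_s$ it is
\begin{equation}
-\frac{(q,h_-)_v}{(h_-,h_-)_v}\,(h_-,S)_v=-\frac{n}{2wc_s^2}\,\gamma(c_s+\alpha v)F .
\end{equation}
We have used Eqs.~\eqref{thermo} and \eqref{boost}, with
$\tilde E=\gamma(E-vk_3)$ and $\tilde k_3=\gamma(k_3-vE)$. The late time current
is
\begin{equation}\label{fast}
J=\gamma n\Big[v-\theta(c_s-v)\,\frac{(c_s+\alpha v)\,F}{2wc_s^2}\Big].
\end{equation}
The collision operator has dropped out entirely. As a check, for small $v$ we
have $F=R_1v$ with $R_1=2(k_3,|c|(1-\T)k_3)$. This is $B[k_3]$ to first order in the
reflection probability, and Eq.~\eqref{fast} agrees with Eq.~\eqref{slow}.

Above the speed of sound no wave can run upstream, and to this order the wall
passes the full current $\gamma nv$. A free plasma, by contrast, loses its reflected
baryons at every speed. The change at $c_s$ is the counterpart of the familiar
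change from deflagration to detonation. As in the linearized treatment of wall
friction~\cite{DHK}, the expansion is not uniform near that speed.

Mirror symmetry gives $J(-v)=-J(v)$. For small $v$ of either sign,
Eq.~\eqref{fast} therefore reads
\begin{equation}
J=nv\Big(1-\frac{R_1}{2wc_s}\Big)-\frac{n\alpha R_1}{2wc_s^2}\,v|v|+O(v^3),
\end{equation}
where $\alpha=1/3$ for a relativistic gas. The second term arises because the heat
generated at the wall is always carried downstream. The current is odd in $v$, as
Ref.~\cite{Br} argued, but its first correction is of second order, and no power
series in $v$ represents it.

The late time current of the interacting plasma is thus inaccessible to an expansion
in either the speed or the coupling. Equation \eqref{main} expresses it in imaginary
time without making either expansion.

\begin{thebibliography}{99}
\bibitem{FS} G. R. Farrar and M. E. Shaposhnikov, Phys. Rev. D {\bf 50}, 774 (1994).
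\bibitem{Ga} M. B. Gavela, P. Hern\'andez, J. Orloff, O. P\`ene and C. Quimbay,
Nucl. Phys. B {\bf 430}, 382 (1994).
\bibitem{HS} P. Huet and E. Sather, Phys. Rev. D {\bf 51}, 379 (1995).
\bibitem{Br} J. B. Bronzan, {\it Statistical Operator for Electroweak Baryogenesis},
Rutgers-97-65 (July 1997).
\bibitem{JPT} M. Joyce, T. Prokopec and N. Turok, Phys. Rev. D {\bf 53}, 2930 (1996).
\bibitem{CK} J. M. Cline and K. Kainulainen, Phys. Rev. D {\bf 101}, 063525 (2020).
\bibitem{PVW} M. Postma, J. van de Vis and G. White, JHEP {\bf 12}, 121 (2022).
\bibitem{Ni} K. Ning, arXiv:2611.38991.
\bibitem{ALV} W.-Y. Ai, B. Laurent and J. van de Vis, arXiv:2411.13641.
\bibitem{CDV} G. Cuniberti, E. De Micheli and G. A. Viano, Commun. Math. Phys.
{\bf 216}, 59 (2001).
\bibitem{SB} S. Sinha and B. Bradlyn, arXiv:2506.21428.
\bibitem{Ev} T. S. Evans, Nucl. Phys. B {\bf 374}, 340 (1992).
\bibitem{HH} J. E. Han and R. J. Heary, Phys. Rev. Lett. {\bf 99}, 236808 (2007).
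\bibitem{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential
Equations} (McGraw-Hill, New York, 1955), Chapter 4.
\bibitem{KS} P. C. Kwok and T. D. Schultz, J. Phys. C {\bf 2}, 1196 (1969).
\bibitem{JY} S. Jeon and L. G. Yaffe, Phys. Rev. D {\bf 53}, 5799 (1996).
\bibitem{LH} A. Lucas and S. A. Hartnoll, Phys. Rev. B {\bf 97}, 045105 (2018),
arXiv:1706.04621.
\bibitem{AKS} A. V. Andreev, S. A. Kivelson and B. Spivak, Phys. Rev. Lett.
{\bf 106}, 256804 (2011).
\bibitem{DHK} G. C. Dorsch, S. J. Huber and T. Konstandin, arXiv:2112.12548.
\end{thebibliography}

\end{document}
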